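\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{recall}[thm]{Recall}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cat}{\mathcal{C}\mathit{at}}
\newcommand{\sset}{\mathit{s}\mathcal{S}\mathit{et}}
\newcommand{\sCat}{\sset\text{-}\cat}
\newcommand{\VCat}{\cV\text{-}\cat}
\newcommand{\OVCat}{{}^{O/}\VCat}
\newcommand{\PC}{\mathcal{P}\cat}
\newcommand{\Ch}{\mathfrak{C}}
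\newcommand{\Nh}{\mathfrak{N}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\Reedy}{\mathrm{Reedy}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ob}{Ob}

\title[The homotopy coherent nerve for $(\infty,n)$-categories]
{A short proof that the homotopy coherent nerve for $(\infty,n)$-categories is a Quillen equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$(\infty,n)$-categories, homotopy coherent nerve, Segal categories, Reedy model structures.}
\subjclass[2020]{18N65; 55U35; 18N40.}

\begin{document}

\begin{abstract}
Moser, Rasekh, and Rovelli showed that their homotopy coherent nerve is a right Quillen equivalence from categories enriched in complete Segal $\Theta_{n-1}$-spaces to Segal category objects. Most of their argument is a study of the left adjoint by means of necklaces.

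In this paper, we give a short proof that uses no necklaces. It rests on two observations about the nerve: its matching maps are pulled back from restriction to the boundary of a cube, and in each degree it deformation retracts onto the strict nerve. Together they identify the homotopy coherent categorification with the left derived functor of the strict one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Strict and coherent nerves}

Many $(\infty,n)$-categories arise with a strictly associative composition, while the diagrams one wants to draw in them commute only up to coherent homotopy. For $n=1$, such diagrams are recorded by the homotopy coherent nerve of Cordier and Porter \cite{Cor,CP}. By work of Joyal \cite{Joy}, Lurie \cite{HTT}, and Dugger--Spivak \cite{DS1,DS2}, this nerve is a Quillen equivalence between simplicial categories and quasi-categories.

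For general $n$, let $\cV$ be Rezk's model category for complete Segal $\Theta_{n-1}$-spaces. An $(\infty,n)$-category can be presented by a $\cV$-enriched category, or by a \emph{precategory}, that is, a simplicial object in $\cV$ which is discrete in degree~$0$. Bergner and Rezk \cite{BR} put two model structures on precategories, and there is a nerve suited to each.
\begin{enumerate}[leftmargin=0.8cm,label=(\Roman*)]
\item The \emph{strict nerve} $N$, with left adjoint $c$, is a right Quillen equivalence to the projective-like model structure $\PC_\proj$ \cite{BR}. Few precategories are cofibrant there.
\item In the injective-like model structure $\PC_\inj$ every precategory is cofibrant, and so can serve as the shape of a diagram. However, $N$ is not right Quillen for it \cite[\S1.4]{MRR}. This led Moser, Rasekh, and Rovelli to introduce the \emph{homotopy coherent nerve} $\Nh$ and its left adjoint $\Ch$.
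\end{enumerate}

\subsection*{The Quillen equivalence}

We give a new proof of their main result \cite[Theorem~4.3.3]{MRR}, which appears below as Theorem~\ref{thm:main}.

\begin{thm*}
For every $n\geq 1$, the homotopy coherent categorification and nerve form a Quillen equivalence
\[
\begin{tikzcd}[column sep=large]
\PC_\inj \ar[r,shift left=2,"\Ch"] \ar[r,phantom,"\scriptstyle\bot"] & \VCat. \ar[l,shift left=2,"\Nh"]
\end{tikzcd}
\]
\end{thm*}

The difficulty is to show that $\Ch$ is left Quillen. In \cite{MRR}, the images under $\Ch$ of the generating cofibrations and anodyne maps are computed by a calculus of necklaces, supported by weighted colimits and two projective cofibrancy theorems. Dwyer--Kan equivalences are treated separately, using the comparison of mapping spaces from \cite{DS2} and a theory of left fibrations. The two nerves are compared at the very end, and the equivalence is then deduced from~(I).

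\subsection*{Deriving the strict categorification}

We compare the two nerves first, and use the comparison to obtain the Quillen pair. There are three steps.
\begin{enumerate}[leftmargin=0.8cm]
\item \textbf{Matching maps.} To fill the boundary of a coherent simplex is to fill the boundary of one cube in one hom object. Hence $\Nh$ turns fibrations into Reedy fibrations (Proposition~\ref{prop:matching}).
\item \textbf{A deformation retraction.} Contracting each cube to its final vertex is compatible with composition. Hence $N\cC\to\Nh\cC$ is a homotopy equivalence in each degree, for every $\cC$ (Proposition~\ref{prop:retract}).
\item \textbf{Passing to left adjoints.} Every precategory $W$ has a projective cofibrant replacement $A\to W$ with the same objects. Steps (1) and (2) say respectively that the two maps
\[ \Ch W\longleftarrow \Ch A\longrightarrow cA \]
are weak equivalences. So $\Ch$ computes the left derived functor of $c$. In particular, it preserves weak equivalences and induces an equivalence of homotopy categories.
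\end{enumerate}

Apart from textbook facts on model categories, the inputs are the model structures in the statement and the Bergner--Rezk comparison~(I), recalled as Theorem~\ref{thm:BR}. The original proof relies on this comparison too, and we do not reprove it. From \cite{MRR} we take only the definition of the adjunction. Neither the Joyal model structure nor the classical Quillen equivalence with quasi-categories is used. The comparison of the homs of $\Ch W$ with those of a fibrant $W$, which is an ingredient in \cite{MRR}, becomes a consequence (Corollary~\ref{cor:homs}).

\subsection*{Relation to earlier work}

The closest work is \cite{MRR} itself. For fibrant $\cC$, a degreewise equivalence $N\cC\to\Nh\cC$ is obtained there from the Quillen pair \cite[Proposition~4.3.2]{MRR}, and our concluding two-out-of-three argument is theirs. For $n=1$, the idea of comparing the strict nerve with a bisimplicial coherent nerve, in order to apply Bergner's theorem \cite{Ber}, goes back to Joyal's manuscript \cite{Joy}; see also \cite[\S1]{Ara}. We have not been able to consult that manuscript, and claim no priority in the case $n=1$.

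The cube in step (1) is classical: it appears in Lurie's proof of \cite[Theorem~2.2.5.1]{HTT}, and we verify it using the atomic arrows discussed in \cite{Rie}. Mertens \cite{Mer} describes $\Nh$ within a general theory of nerves defined by necklaces, and reduces horn filling in such nerves to lifting problems in the homs, but does not address the Quillen equivalence. Gindi \cite{Gin} uses necklaces to prove a Quillen equivalence for a different enriched coherent nerve, with values in cellular sets.

\section{Preliminaries and background}

We recall the model structure on enriched categories in \S\ref{subsec:enriched} and the results of Bergner and Rezk in \S\ref{subsec:precat}. In \S\ref{subsec:fixed} we collect standard facts on precategories with a fixed set of objects, and in \S\ref{subsec:mates} a standard fact on Quillen pairs.

\subsection{Enriched categories}\label{subsec:enriched}

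Fix $n\geq1$. Let $\cV$ be the category $\sset^{\Theta_{n-1}^\op}$, with the model structure for complete Segal $\Theta_{n-1}$-spaces \cite{Rezk}. It is a left Bousfield localization of the injective model structure. Thus it is combinatorial and simplicial, its cofibrations are the monomorphisms, and a map which is a weak homotopy equivalence at every $\theta\in\Theta_{n-1}$ is a weak equivalence. The cotensor of $X\in\cV$ by a simplicial set $K$ is given by $(X^K)_\theta=(X_\theta)^K$.

We write $[0]$ for the terminal enriched category, and $\Sigma X$ for the enriched category freely generated by two objects $0,1$ and the hom object $\Hom(0,1)=X$.

\begin{recall}\label{rec:VCat}
The category $\VCat$ of small $\cV$-enriched categories has a model structure \cite[Proposition~A.3.2.4]{HTT}, \cite[\S3]{BR}. Its weak equivalences are the functors that are weak equivalences on all homs and essentially surjective on homotopy categories. Its cofibrations are generated by $\emptyset\to[0]$ and the maps $\Sigma X\to\Sigma Y$ for $X\to Y$ a monomorphism.

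In particular, $\Sigma$ preserves cofibrations and trivial cofibrations. So a (trivial) fibration in $\VCat$ is a (trivial) fibration on all homs.
\end{recall}

\subsection{Precategories and the strict nerve}\label{subsec:precat}

A \emph{precategory} is a functor $W\colon\Delta^\op\to\cV$ such that $W_0$ is a constant presheaf of sets, whose elements are called \emph{objects}. Precategories form a category $\PC$. We write $F[m]$ for the standard $m$-simplex in the direction of $\Delta^\op$.

\begin{notation}
For a tuple $x=(x_0,\ldots,x_m)$ of objects of $W$, let $W(x)\in\cV$ be the fiber at $x$ of the vertex map $W_m\to W_0^{\times(m+1)}$, so that $W_m=\coprod_x W(x)$. A map $f\colon W\to Z$ is a \emph{pointwise} weak equivalence, fibration, or trivial fibration if every $W(x)\to Z(fx)$ is one in $\cV$.
\end{notation}

The \emph{strict nerve} $N\colon\VCat\to\PC$ is given by $(N\cC)_0=\Ob\cC$ and
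\[ N\cC(x)=\Hom_\cC(x_0,x_1)\times\dots\times\Hom_\cC(x_{m-1},x_m). \]
It has a left adjoint $c$. The following is \cite[\S6, Proposition~7.1, and Theorem~7.6]{BR}.

\begin{thm}[Bergner--Rezk]\label{thm:BR}
The category $\PC$ has two model structures $\PC_\inj$ and $\PC_\proj$, with the same weak equivalences, such that:
\begin{enumerate}[leftmargin=0.9cm,label=\textup{(\roman*)}]
\item the cofibrations of $\PC_\inj$ are the monomorphisms;
\item the trivial fibrations of $\PC_\proj$ are the pointwise trivial fibrations that are surjective on objects;
\item the functors $\id\colon\PC_\proj\to\PC_\inj$ and $c\colon\PC_\proj\to\VCat$ are left Quillen equivalences.
\end{enumerate}
\end{thm}

Item (ii) restates their choice of generating cofibrations. These are $\emptyset\to F[0]$ and the maps $X_{[m]}\to Y_{[m]}$, where $m\geq 1$ and $X\to Y$ is a generating cofibration of $\cV$. Here a map $X_{[m]}\to W$ is a tuple $x\in W_0^{\times(m+1)}$ together with a map $X\to W(x)$.

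\subsection{Precategories with a fixed set of objects}\label{subsec:fixed}

For a set $O$, let $\PC_O$ be the category of precategories $W$ with $W_0=O$ and of maps that are the identity on $O$. Let $\Delta_O$ be the category whose objects are the tuples $x\colon\{0,\ldots,m\}\to O$, with a morphism $x\alpha\to x$ for each $\alpha\colon[l]\to[m]$ in $\Delta$. It is a Reedy category, graded by $m$. The assignment $x\mapsto W(x)$ identifies $\PC_O$ with the full subcategory of $\cV^{\Delta_O^\op}$ on the diagrams that are terminal in degree $0$. The matching object of $W$ at $x$ is given, for $\theta\in\Theta_{n-1}$ and $k\geq0$, by
\[ (M_xW)_{\theta,k}=\{\text{maps $\partial F[m]\to W_{-,\theta,k}$ with vertices $x$}\}\qquad(m\geq1). \]

The next two model structures are well known \cite[\S4]{BR}, \cite{Sim}. Neither involves the Segal condition.

\begin{lemma}\label{lem:fixed}
The category $\PC_O$ has two model structures whose weak equivalences are the pointwise ones.
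\begin{enumerate}[leftmargin=0.9cm,label=\textup{(\roman*)}]
\item In $\PC_{O,\Reedy}$, the cofibrations are the monomorphisms, and $W\to Z$ is a (trivial) fibration if and only if $W(x)\to M_xW\times_{M_xZ}Z(x)$ is one for all $x$ of positive degree.
\item In $\PC_{O,\proj}$, the (trivial) fibrations are the pointwise ones.
\end{enumerate}
Every object of $\PC_{O,\Reedy}$ is cofibrant, and $\id\colon\PC_{O,\proj}\to\PC_{O,\Reedy}$ is left Quillen.
\end{lemma}

\begin{proof}
Limits and connected colimits in $\PC_O$ are pointwise, and the constant simplicial object $O$ is initial. So $\PC_O$ is complete and cocomplete.

For (i), restrict the Reedy model structure on $\cV^{\Delta_O^\op}$ \cite[Theorem~15.3.4]{Hir} to $\PC_O$. Only the factorization axiom needs checking, and the inductive construction of Reedy factorizations can be started with identities in degree $0$. By the Eilenberg--Zilber lemma, the latching object at $x$ consists of the degenerate simplices with vertices $x$. A simplex of a subobject that is degenerate in the ambient object is degenerate in the subobject. Hence monomorphisms, such as $O\to W$, are Reedy cofibrations. Reedy cofibrations and fibrations are pointwise such \cite[Proposition~15.3.11]{Hir}, which gives the converse and, once (ii) is known, the last claim.

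For (ii), transfer along the evaluations at the tuples $x$ of positive degree \cite[Theorem~11.3.2]{Hir}. The left adjoint of evaluation at $x$ sends $X$ to the diagram $y\mapsto O(y)\amalg\coprod_\alpha X$, where $\alpha$ runs over the non-constant maps with $x\alpha=y$. It therefore sends trivial cofibrations to pointwise trivial cofibrations. These are closed under pushout and transfinite composition, so the transfer applies.
\end{proof}

\begin{notation}\label{not:pullback}
For a precategory $Z$ and a function $\phi\colon O\to Z_0$, define $\phi^*Z\in\PC_O$ by $(\phi^*Z)(x)=Z(\phi x)$. For $W\in\PC_O$, a map $W\to Z$ given by $\phi$ on objects is the same as a map $W\to\phi^*Z$ in $\PC_O$.
\end{notation}

\begin{lemma}\label{lem:cofibrant}
A trivial fibration of $\PC_{O,\proj}$ is a trivial fibration of $\PC_\proj$. An object $A\in\PC_O$ is cofibrant in $\PC_{O,\proj}$ if and only if it is cofibrant in $\PC_\proj$.
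\end{lemma}

\begin{proof}
The first claim follows from Theorem~\ref{thm:BR}(ii). It implies the ``if'' part, since a lift in a problem that is the identity on objects is itself the identity on objects. Conversely, let $A$ be cofibrant in $\PC_{O,\proj}$, let $p\colon Z\to Z'$ be a trivial fibration in $\PC_\proj$, and let $g\colon A\to Z'$. Choose $\phi\colon O\to Z_0$ lifting $g$ on objects. Then $\phi^*Z\to(p\phi)^*Z'$ is a trivial fibration in $\PC_{O,\proj}$, and a lift of $A\to(p\phi)^*Z'$ along it gives a lift of $g$.
\end{proof}

\subsection{Comparing Quillen pairs}\label{subsec:mates}

We will use the following part of \cite[Corollary~1.4.4]{Hov}.

\begin{lemma}\label{lem:mates}
Let $L,L'\colon\cM\to\cM'$ be left Quillen functors with right adjoints $R,R'$. Let $\nu\colon R'\to R$ be a natural transformation with mate $\pi\colon L\to L'$. If $\nu$ is a weak equivalence at all fibrant objects, then $\pi$ is a weak equivalence at all cofibrant objects.
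\end{lemma}

\begin{proof}
For $A$ cofibrant and $Y$ fibrant, the derived adjunctions identify the map of hom sets in the homotopy category $\pi_A^*\colon[L'A,Y]\to[LA,Y]$ with the bijection $(\nu_Y)_*\colon[A,R'Y]\to[A,RY]$. By the Yoneda lemma, $\pi_A$ is invertible in $\Ho\cM'$, and so it is a weak equivalence.
\end{proof}

\section{The homotopy coherent nerve and its description}

In \S\ref{subsec:adjunction} we recall the adjunction $\Ch\dashv\Nh$ and write out its right adjoint. We then prove the two properties of $\Nh$ that we need: we describe its matching maps in \S\ref{subsec:matching}, and retract it onto the strict nerve in \S\ref{subsec:retract}.

\subsection{The adjunction}\label{subsec:adjunction}

For $i\leq j$, let $P_{ij}$ be the nerve of the poset of subsets of $[i,j]=\{i,\ldots,j\}$ that contain $i$ and $j$, ordered by inclusion. For $i<j$, it is a cube $\Delta[1]^{j-i-1}$. The simplicial category $c^h[m]$ has objects $0,\ldots,m$, homs $P_{ij}$ for $i\leq j$ and empty otherwise, and composition given by union. A map in $\Delta$ acts by taking images of subsets. This cosimplicial object defines the classical adjunction $c^h\dashv N^h$ between simplicial sets and simplicial categories.

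\begin{recall}
By \cite[Definition~2.3.1]{MRR}, the functor $\Ch\colon\PC\to\VCat$ applies $c^h$ to each simplicial set $W_{-,\theta,k}$, and then takes the diagonal of the homs. Thus $\Ch W$ has object set $W_0$ and
\[ \Hom_{\Ch W}(a,b)_{\theta,k}=\Hom_{c^h(W_{-,\theta,k})}(a,b)_k. \]
Its right adjoint $\Nh$ applies the right adjoint of the diagonal to the homs, and then applies $N^h$ at each $(\theta,k)$.
\end{recall}

The right adjoint of the diagonal sends a simplicial set $X$ to the bisimplicial set $[k]\mapsto X^{\Delta[k]}$. So let $\cC_\theta^{\Delta[k]}$ denote the simplicial category with the objects of $\cC$ and homs $(\Hom_\cC(a,b)_\theta)^{\Delta[k]}$. Then
\begin{equation}\label{eq:nerve}
(\Nh\cC)_{-,\theta,k}=N^h\big(\cC_\theta^{\Delta[k]}\big).
\end{equation}

\begin{rmk}\label{rmk:families}
Explicitly, $(\Nh\cC)_0=\Ob\cC$, and a $k$-simplex of $\Nh\cC(x)_\theta$ is a family of simplicial maps
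\[ f_{ij}\colon P_{ij}\times\Delta[k]\to\Hom_\cC(x_i,x_j)_\theta\qquad(0\leq i\leq j\leq m) \]
such that $f_{ii}$ is constant at the identity of $x_i$ and, for $i\leq j\leq l$,
\begin{equation}\label{eq:family}
f_{il}(S\cup T,u)=f_{jl}(T,u)\circ f_{ij}(S,u).
\end{equation}
Here $S$, $T$, $u$ are simplices of $P_{ij}$, $P_{jl}$, $\Delta[k]$ of the same dimension.
\end{rmk}

\subsection{The matching maps}\label{subsec:matching}

For $m\geq1$, let $\partial P_{0m}$ be the boundary of the cube $P_{0m}$. A simplex $S_0\subseteq\dots\subseteq S_r$ of $P_{0m}$ lies outside $\partial P_{0m}$ exactly when $S_0=\{0,m\}$ and $S_r=[0,m]$. In particular, $\partial P_{01}$ is empty. We begin with a classical computation.

\begin{lemma}\label{lem:boundary}
For $m\geq1$, there is a pushout of simplicial categories
\[
\begin{tikzcd}
\Sigma\,\partial P_{0m}\ar[r]\ar[d] & c^h\partial F[m]\ar[d]\\
\Sigma P_{0m}\ar[r] & c^h[m],
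\end{tikzcd}
\]
where the bottom functor picks out the hom from $0$ to $m$.
\end{lemma}

\begin{proof}
Colimits of simplicial categories are computed degreewise, so fix a degree $r$. Call an arrow $S_0\subseteq\dots\subseteq S_r$ from $i$ to $j$ \emph{atomic} if $i<j$ and $S_0=\{i,j\}$. Cutting at the elements of $S_0$ factors every arrow uniquely into atomic ones. So the category $c^h[m]_r$ is free on its atomic arrows.

Face inclusions preserve atomic arrows, and each atomic arrow comes from a smallest face of $F[m]$, namely $S_r$. As $\partial F[m]$ is the colimit of the proper faces, $(c^h\partial F[m])_r$ is free on the atomic arrows with $S_r\neq[0,m]$. The remaining atomic arrows are precisely the $r$-simplices of $P_{0m}$ outside $\partial P_{0m}$. Hence the top functor exists, and the square is a pushout.
\end{proof}

\begin{prop}\label{prop:matching}
Let $p\colon\cC\to\cD$ be a (trivial) fibration in $\VCat$, and let $x=(x_0,\ldots,x_m)$ be a tuple of objects of $\cC$ with $m\geq1$. Then the relative matching map
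\[ \Nh\cC(x)\to M_x\Nh\cC\times_{M_{px}\Nh\cD}\Nh\cD(px) \]
is a (trivial) fibration in $\cV$.
\end{prop}

\begin{proof}
Write $P=P_{0m}$, $X=\Hom_\cC(x_0,x_m)$, and $Y=\Hom_\cD(px_0,px_m)$. Map the pushout of Lemma~\ref{lem:boundary} into $\cC_\theta^{\Delta[k]}$, with the objects sent to $x$. By \eqref{eq:nerve}, letting $(\theta,k)$ vary gives an isomorphism
\[ \Nh\cC(x)\cong M_x\Nh\cC\times_{X^{\partial P}}X^P, \]
natural in $\cC$. Using it for $\cD$ as well, the target of the relative matching map becomes $M_x\Nh\cC\times_{Y^{\partial P}}Y^P$. So this map is a pullback of
\[ X^P\to X^{\partial P}\times_{Y^{\partial P}}Y^P. \]
The latter is a (trivial) fibration, because $X\to Y$ is one by Recall~\ref{rec:VCat} and $\cV$ is a simplicial model category.
\end{proof}

\subsection{The retraction onto the strict nerve}\label{subsec:retract}

Regard the poset $[m]$ as a simplicial category with discrete homs. Then $(N\cC)_{m,\theta,k}$ is the set of simplicial functors $[m]\to\cC_\theta^{\Delta[k]}$.

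\begin{constr}
Collapsing each $P_{ij}$ to a point gives functors $c^h[m]\to[m]$, natural in $[m]\in\Delta$. By \eqref{eq:nerve}, they induce a natural transformation $\nu\colon N\to\Nh$ which is the identity on objects. It identifies $N\cC(x)$ with the families $(f_{ij})$ of Remark~\ref{rmk:families} that do not depend on the variable in $P_{ij}$. We write $\pi\colon\Ch\to c$ for the mate of $\nu$.
\end{constr}

\begin{prop}\label{prop:retract}
For every $\cV$-enriched category $\cC$, tuple of objects $x$, and $\theta\in\Theta_{n-1}$, the simplicial set $N\cC(x)_\theta$ is a deformation retract of $\Nh\cC(x)_\theta$. In particular, $\nu\colon N\cC\to\Nh\cC$ is a pointwise weak equivalence.
\end{prop}

\begin{proof}
Let $h_{ij}\colon P_{ij}\times\Delta[1]\to P_{ij}$ be the nerve of the order-preserving map
\[ (S,0)\mapsto S,\qquad (S,1)\mapsto[i,j]. \]
Since $[i,j]\cup[j,l]=[i,l]$, we have
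\begin{equation}\label{eq:union}
h_{il}(S\cup T,t)=h_{ij}(S,t)\cup h_{jl}(T,t).
\end{equation}
Given $k$-simplices $f=(f_{ij})$ of $\Nh\cC(x)_\theta$ and $t\colon\Delta[k]\to\Delta[1]$, set
\[ H(f,t)_{ij}(S,u)=f_{ij}\big(h_{ij}(S,t(u)),u\big). \]
This family is the identity for $i=j$, and it satisfies \eqref{eq:family} by \eqref{eq:union}. The formula is natural in $[k]$, and so defines a homotopy
\[ H\colon\Nh\cC(x)_\theta\times\Delta[1]\to\Nh\cC(x)_\theta. \]
We have $H(f,0)=f$. The family $H(f,1)$ does not depend on $S$, and so lies in $N\cC(x)_\theta$. Finally, if $f$ does not depend on $S$, then $H(f,t)=f$ for all $t$.
\end{proof}

The homotopy $H$ need not commute with the simplicial operators that change $x$. We only use it to recognize the natural map $\nu$ as a pointwise weak equivalence.

\section{The Quillen equivalence}

In \S\ref{subsec:transpose} we turn the two propositions of the previous section into statements about $\Ch$. We deduce in \S\ref{subsec:leftQuillen} that $\Ch$ is left Quillen, and in \S\ref{subsec:equivalence} that it is a Quillen equivalence.

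\subsection{\texorpdfstring{$\Ch$}{C} on a fixed set of objects}\label{subsec:transpose}

Regard a set $O$ as the enriched category $\coprod_O[0]$. An object of the slice $\OVCat$ is then a pair $(\cC,\phi)$ with $\phi\colon O\to\Ob\cC$ a function. We give $\OVCat$ the model structure whose three classes are created by the forgetful functor to $\VCat$.

Transposing along $\Ch\dashv\Nh$ or $c\dashv N$ does not change the underlying function on objects. By Notation~\ref{not:pullback}, the functors $\Ch$ and $c$ therefore induce left adjoints $\PC_O\to\OVCat$, whose right adjoints send $(\cC,\phi)$ to $\phi^*\Nh\cC$ and $\phi^*N\cC$. For these adjunctions, $\pi$ is the mate of $\phi^*\nu$.

\begin{prop}\label{prop:fixedQuillen}
For every set $O$, the following functors are left Quillen:
\[ \Ch\colon\PC_{O,\Reedy}\to\OVCat\qquad\text{and}\qquad c\colon\PC_{O,\proj}\to\OVCat. \]
\end{prop}

\begin{proof}
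Let $p\colon(\cC,\phi)\to(\cD,p\phi)$ be a (trivial) fibration. The relative matching map of $\phi^*\Nh\cC\to(p\phi)^*\Nh\cD$ at $x$ is that of $\Nh p$ at $\phi x$, which is a (trivial) fibration by Proposition~\ref{prop:matching}. The map $\phi^*N\cC\to(p\phi)^*N\cD$ is pointwise a product of (trivial) fibrations, by Recall~\ref{rec:VCat}. So both right adjoints are right Quillen.
\end{proof}

\begin{cor}\label{cor:derived}
The following are weak equivalences in $\VCat$:
\begin{enumerate}[leftmargin=0.9cm,label=\textup{(\roman*)}]
\item the functor $\Ch q$, for every pointwise weak equivalence $q$ in $\PC_O$;
\item the functor $\pi_A\colon\Ch A\to cA$, for every cofibrant object $A$ of $\PC_\proj$.
\end{enumerate}
\end{cor}

\begin{proof}
All objects of $\PC_{O,\Reedy}$ are cofibrant, so (i) follows from Proposition~\ref{prop:fixedQuillen} and Ken Brown's lemma \cite[Lemma~1.1.12]{Hov}.

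For (ii), put $O=A_0$. Then $A$ is cofibrant in $\PC_{O,\proj}$ by Lemma~\ref{lem:cofibrant}. Both $\Ch$ and $c$ are left Quillen functors $\PC_{O,\proj}\to\OVCat$, by Proposition~\ref{prop:fixedQuillen} and the last claim of Lemma~\ref{lem:fixed}. The transformation $\phi^*\nu$ between their right adjoints is a weak equivalence by Proposition~\ref{prop:retract}. We conclude by Lemma~\ref{lem:mates}.
\end{proof}

\subsection{\texorpdfstring{$\Ch$}{C} is left Quillen}\label{subsec:leftQuillen}

We now allow the set of objects to vary.

\begin{prop}\label{prop:cof}
The functor $\Ch$ sends cofibrations of $\PC_\inj$ to cofibrations of $\VCat$.
\end{prop}

\begin{proof}
A monomorphism $W\to Z$ factors as
\[ \textstyle W\to W\amalg\coprod_{Z_0\setminus W_0}F[0]\to Z. \]
The image of the first map under $\Ch$ is a pushout of a coproduct of copies of $\emptyset\to[0]$. The second map is a monomorphism in $\PC_{Z_0}$, so its image is a cofibration by Proposition~\ref{prop:fixedQuillen}.
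\end{proof}

\begin{prop}\label{prop:we}
The functor $\Ch$ sends weak equivalences of $\PC_\inj$ to weak equivalences of $\VCat$.
\end{prop}

\begin{proof}
Let $f\colon W\to Z$ be a weak equivalence. Choose trivial fibrations with cofibrant source, $q\colon A\to W$ in $\PC_{W_0,\proj}$ and $q'\colon B\to Z$ in $\PC_{Z_0,\proj}$. By Lemma~\ref{lem:cofibrant}, they are also trivial fibrations with cofibrant source in $\PC_\proj$. Hence there is a map $g\colon A\to B$ with $q'g=fq$, and it is a weak equivalence by two-out-of-three. Consider the commutative diagram
\[
\begin{tikzcd}
\Ch W\ar[d,"\Ch f"'] & \Ch A\ar[l,"\Ch q"']\ar[r,"\pi_A"]\ar[d,"\Ch g"] & cA\ar[d,"cg"]\\
\Ch Z & \Ch B\ar[l,"\Ch q'"]\ar[r,"\pi_B"'] & cB.
\end{tikzcd}
\]
The four horizontal functors are weak equivalences by Corollary~\ref{cor:derived}. So is $cg$, since $c$ is left Quillen on $\PC_\proj$ and $g$ is a weak equivalence between cofibrant objects. By two-out-of-three, $\Ch g$ and then $\Ch f$ are weak equivalences.
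\end{proof}

\subsection{The main theorem}\label{subsec:equivalence}

It remains to read off the derived functor.

\begin{thm}\label{thm:main}
For every $n\geq1$, the adjunction
\[
\begin{tikzcd}[column sep=large]
\PC_\inj \ar[r,shift left=2,"\Ch"] \ar[r,phantom,"\scriptstyle\bot"] & \VCat \ar[l,shift left=2,"\Nh"]
\end{tikzcd}
\]
is a Quillen equivalence.
\end{thm}

\begin{proof}
It is a Quillen pair by Propositions~\ref{prop:cof} and~\ref{prop:we}. By Corollary~\ref{cor:derived}(ii), the transformation $\pi$ induces an isomorphism of left derived functors
\[ \mathbf{L}\Ch\circ\mathbf{L}\id\;\cong\;\mathbf{L}c\colon\ \Ho(\PC_\proj)\to\Ho(\VCat). \]
Both $\mathbf{L}\id$ and $\mathbf{L}c$ are equivalences by Theorem~\ref{thm:BR}(iii). Hence $\mathbf{L}\Ch$ is an equivalence, and so the Quillen pair is a Quillen equivalence \cite[Proposition~1.3.13]{Hov}.
\end{proof}

We end by recovering the homotopy type of the homs of $\Ch W$; compare \cite[\S2.4]{MRR}. Note that $\Nh\cC(a,b)=\Hom_\cC(a,b)$, by Remark~\ref{rmk:families}.

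\begin{cor}\label{cor:homs}
Let $W$ be fibrant in $\PC_\inj$ and $a,b\in W_0$. Then the unit induces a weak equivalence $W(a,b)\to\Hom_{\Ch W}(a,b)$ in $\cV$.
\end{cor}

\begin{proof}
Let $j\colon\Ch W\to\cD$ be a fibrant replacement. By Theorem~\ref{thm:main}, its transpose $W\to\Nh\cD$ is a weak equivalence between fibrant objects, and hence a Dwyer--Kan equivalence \cite[\S6]{BR}. So the composite
\[ W(a,b)\to\Hom_{\Ch W}(a,b)\to\Hom_\cD(ja,jb) \]
is a weak equivalence. The second map is one as well, and therefore so is the first.
\end{proof}

\end{document}
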